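\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypV}{Hypothesis (V)}

\numberwithin{equation}{section}

\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Ecal}{\mathscr{E}}
\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Rcal}{\mathscr{R}}
\newcommand{\Scal}{\mathscr{S}}
\newcommand{\Ucal}{\mathscr{U}}
\newcommand{\Vcal}{\mathscr{V}}
\newcommand{\Xcal}{\mathscr{X}}
\newcommand{\Ycal}{\mathscr{Y}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
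\newcommand{\pg}{\overline{p}_g}

\begin{document}

\title{Points on modular hyperbolas in small boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the conjectures of Cilleruelo and Garaev on modular hyperbolas from Vojta's height inequality over $\mathbb{Q}$, proofs of which were announced in December 2026. More precisely, that inequality implies that for squarefree $m$ and $\lambda$ coprime to $m$, the congruence $x_1\cdots x_n\equiv\lambda \pmod m$ has $O(M^{\epsilon}(1+M^n/m))$ solutions in any cube of side $M$. This is a case of a criterion formulated in terms of logarithmic differential forms, which also covers norm forms and plane curves.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{Concentration of solutions of congruences}
Let $p$ be a prime and let $\lambda$ be an integer not divisible by $p$. By Weil's bound for Kloosterman sums, the congruence $xy\equiv \lambda\pmod p$ has $M^2/p+O(p^{1/2}(\log p)^2)$ solutions in any square of side $M\le p$. For $M\le p^{1/2}$ this says less than the trivial bound $M$. Chan and Shparlinski \cite{CS} obtained a power saving in that range from sum-product estimates.

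Cilleruelo and Garaev \cite{CG} proved that there are at most $M^{o(1)}$ solutions when $M<p^{1/4}$, wherever the square is placed. They proved the same for $xyz\equiv\lambda \pmod p$ when the variables lie in an interval of length $M<p^{1/8}$. They conjectured that the exponents $1/4$ and $1/8$ can be raised to $1/2$ and $1/3$, and that three intervals in $\F_p^\times$ of length less than $p^{1/3}$ have a product set of almost maximal size. Averaging over $\lambda$ shows that larger exponents are impossible. For $n$ variables in one interval, Bourgain, Garaev, Konyagin and Shparlinski \cite{BGKS} reached the range $M<p^{1/(n^2-1)}$, whereas the natural limit is $p^{1/n}$. Other plane curves are studied in \cite{CGOS,CCGHSZ}.

These bounds of size $M^{o(1)}$ are obtained by turning the congruence into an equation through the geometry of numbers, and that step restricts the range. Here we use Vojta's inequality instead, and we obtain the full range in every dimension. The equations produced in this way are not explicit, so most of the work goes into showing that they have few solutions.

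\subsection{Vojta's inequality}
Varieties are reduced and irreducible, and subvarieties are closed. For a divisor or a line sheaf on a projective variety over $\Q$, we denote by $h(-,x)$ an associated logarithmic height. If $D$ is an effective Cartier divisor and $x$ is a rational point outside its support, then
$$
h(D,x)=m_\infty(D,x)+N(D,x)+O(1),
$$
where the two terms are the contributions of the real place and of the primes. A set of such points is \emph{$D$-integral} when $N(D,-)$ is bounded on it. This property is stable under pull-back and passes to every divisor $D'$ with $0\le D'\le D$.

We need the following case of \cite[Conjecture 3.4.3]{Vojta}.

\begin{hypV}
Let $W$ be a smooth projective variety over $\Q$, let $D$ be a simple normal crossings divisor on $W$, let $\Acal$ be a big line sheaf, and let $\epsilon>0$. Then
$$
m_\infty(D,x)+h(K_W,x)\le \epsilon\cdot h(\Acal,x)+O(1)
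$$
for all $x\in W(\Q)$ outside some proper Zariski closed subset of $W$.
\end{hypV}

Two proofs of a stronger form of this statement were announced in December 2026, one by Alp\"oge and a collaborator and one by OpenAI; see the account in \cite[Section 1]{Levin}. We have not checked them and, as far as we know, they have not been refereed. For this reason our main results are stated conditionally on (V). Every other result that we use is classical.

\subsection{A criterion in terms of logarithmic forms}
Let $Y$ be a variety in characteristic $0$. Take a resolution of singularities of $Y$ and write it as $W-D$, with $W$ smooth and proper and $D$ a simple normal crossings divisor. The \emph{logarithmic genus} of $Y$ is
$$
\pg(Y)=\dim H^0(W,\Ocal(K_W+D)).
$$
Logarithmic forms pull back under morphisms of smooth varieties, and a proper birational morphism induces an isomorphism on them \cite[Chapter 11]{Iitaka}. Hence $\pg(Y)$ is independent of the choices, and $\pg(Y')\ge \pg(Y)$ whenever there is a proper, surjective, generically finite morphism $Y'\to Y$.

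A \emph{box} is a set $B=I_1\times\cdots\times I_n\subseteq \Z^n$ where each $I_j$ is an \emph{interval}, that is, a finite non-empty set of consecutive integers. The \emph{sides} of $B$ are the cardinalities $|I_j|$.

\begin{theorem}[Main criterion]\label{ThmMC}
Assume {\rm (V)}. Let $T$ be a scheme of finite type over $\Z$ and let $\Vcal\subseteq \A^n\times T$ be a closed subscheme such that
\begin{equation}\label{EqnHyp}
\pg(Y)>0\quad\mbox{for every }t\in T(\C)\mbox{ and every subvariety }Y\subseteq \Vcal_t\mbox{ of positive dimension}.
\end{equation}
Let $\epsilon>0$. Then for every squarefree $m\ge 1$, every choice of points $t_p\in T(\Fbar_p)$ for the primes $p\mid m$, and every box $B\subseteq \Z^n$ with sides at most $M$, we have
$$
\#\{x\in B : (x \bmod p)\in \Vcal_{t_p}\mbox{ for all }p\mid m\}\ll M^\epsilon\left(1+\frac{|B|}{m}\right).
$$
The implied constant depends only on $T$, $\Vcal$ and $\epsilon$.
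\end{theorem}

Some condition such as \eqref{EqnHyp} is needed, since the curve $y=x^d$ has about $M^{1/d}$ points in $[1,M]^2$ however large the modulus is.

The proof is given in Section \ref{SecMain}, using three propositions established in Sections \ref{SecGCD} and \ref{SecRed}. Several of its ingredients have earlier sources. Reading Vojta's inequality on a blow-up as a bound for greatest common divisors is due to Silverman \cite{Silverman}. McKinnon \cite{McKinnon} used that inequality to make rational points repel each other and so to count them, and the recent preprint \cite{Conductor} applies it to a blow-up along the diagonal of $(\Pro^1)^n$. The use of fibre powers to gain uniformity comes from Viehweg \cite{Viehweg} and from Caporaso, Harris and Mazur \cite{CHM}. Covering each residue class by an auxiliary hypersurface, and bounding the height of a variety by that of its points, follow Heath-Brown \cite{HB}. We combine these with a specialization property of the logarithmic genus, which lets us control a variety over $\Q$ from a single component of its reduction.

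\subsection{Applications}
Throughout this subsection $\epsilon>0$ is arbitrary. The proofs are in Section \ref{SecApp}.

\begin{theorem}[Modular hyperbolas]\label{ThmHyp}
Assume {\rm (V)}. Let $m$ be squarefree, let $\lambda$ be coprime to $m$, and let $B\subseteq\Z^n$ be a box with sides at most $M$. Then
$$
\#\{x\in B : x_1\cdots x_n\equiv\lambda \pmod m\}\ll_{n,\epsilon} M^\epsilon\left(1+\frac{|B|}{m}\right).
$$
\end{theorem}

For a prime modulus $p$ and $M\le p^{1/n}$ the bound is $O(M^\epsilon)$. The cases $n=2$ and $n=3$ are the two conjectures of \cite{CG} on hyperbolas. For $n\ge 2$ the factor $M^\epsilon$ cannot be deleted, because the divisor function is unbounded. The conjecture on product sets is the case $n=3$ of part (i) below.

\begin{corollary}[Products of intervals]\label{CorProd}
Assume {\rm (V)}. Let $p$ be a prime and let $n\ge 1$.
\begin{itemize}
\item[(i)] If $I_1,\dots,I_n$ are intervals of cardinality at most $M$ containing no multiple of $p$, then the products $x_1\cdots x_n$ with $x_j\in I_j$ occupy $\gg_{n,\epsilon} M^{-\epsilon}\min\{p,|I_1|\cdots|I_n|\}$ classes modulo $p$.
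\item[(ii)] For every interval $I$ of cardinality $M$,
$$
\frac{1}{p-1}\sum_{\chi \bmod p}\Big|\sum_{x\in I}\chi(x)\Big|^{2n}\ll_{n,\epsilon} M^{\epsilon}\left(M^n+\frac{M^{2n}}{p}\right).
$$
\end{itemize}
\end{corollary}

For $n=2$, part (ii) is known unconditionally by work of Ayyad, Cochrane and Zheng \cite{ACZ}.

The coordinates in Theorem \ref{ThmHyp} can be replaced by linear polynomials over $\Fbar_p$. This includes the norm from $\F_{p^n}$ to $\F_p$ written in an arbitrary basis.

\begin{theorem}[Decomposable forms]\label{ThmDec}
Assume {\rm (V)}. Let $\ell_1,\dots,\ell_r\in \Fbar_p[X_1,\dots,X_n]$ be polynomials of degree $1$ whose linear parts have rank $n$, and let $\lambda\in\Fbar_p^\times$. A box $B$ with sides at most $M$ contains $O_{r,\epsilon}(M^\epsilon(1+|B|/p))$ solutions of $\ell_1(x)\cdots\ell_r(x)=\lambda$.
\end{theorem}

Our last application gives the bound of Bombieri and Pila \cite{BP} for curves modulo $p$, in squares of side up to $p^{1/2}$ whatever the degree.

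\begin{theorem}[Plane curves]\label{ThmCurves}
Assume {\rm (V)}. Let $C\subseteq\A^2$ be an irreducible curve of degree $d\ge 2$ over $\Fbar_p$. Let $B\subseteq \Z^2$ be a box with sides at most $M$, and let $J$ be the number of points of $B$ whose reduction lies on $C$.
\begin{itemize}
\item[(i)] If every morphism $\A^1\to C$ is constant, then $J\ll_{d,\epsilon} M^\epsilon(1+|B|/p)$.
\item[(ii)] For arbitrary $C$, if $|B|\le p$ then $J\ll_{d,\epsilon} M^{1/d+\epsilon}$.
\end{itemize}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the Main Criterion}\label{SecMain}

The degree of a subvariety of $\A^n$ means the degree of its closure in $\Pro^n$. We freely use B\'ezout's inequality, and the facts that over an algebraically closed field a variety of degree $\delta$ is the zero set of polynomials of degree at most $\delta$, and that linear projections do not increase the degree.

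Let $Y\subseteq\A^n_\Q$ be a subvariety. A \emph{cut of $Y$ of degree at most $r$} is the zero set in $Y$ of a polynomial over $\Q$ of degree at most $r$ that does not vanish identically on $Y$. We write $Y_p$ for the fibre over $\Fbar_p$ of the closure of $Y$ in $\A^n_\Z$. By flatness, every component of $Y_p$ has dimension $\dim Y$, and their degrees add up to at most $\deg Y$.

The first proposition replaces congruences by equations.

\begin{proposition}\label{PropLift}
Assume {\rm (V)}. Let $e,d\ge 1$ and $\epsilon>0$. Let $m$ be squarefree, and for each prime $p\mid m$ let $g_p\in\Fbar_p[X_1,\dots,X_e]$ be non-zero of degree at most $d$. Let $B\subseteq\Z^e$ be a box with sides at most $M$. Then the set of $x\in B$ with $g_p(x)=0$ for all $p\mid m$ is covered by $O(M^\epsilon(1+|B|/m))$ cuts of $\A^e_\Q$ of degree $O(1)$. The constants depend only on $e$, $d$ and $\epsilon$.
\end{proposition}

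The other two deal with the varieties that these equations define, according to whether their logarithmic genus vanishes.

\begin{proposition}\label{PropForms}
Assume {\rm (V)}. Let $Y\subseteq \A^n_\Q$ be a geometrically integral subvariety of positive dimension and degree at most $\delta$, with $\pg(Y)>0$. For $\epsilon>0$ and $M\ge 1$, the integer points of $Y$ in $[1,M]^n$ are covered by $O(M^\epsilon)$ cuts of $Y$ of degree $O(1)$. The constants depend only on $n$, $\delta$ and $\epsilon$.
\end{proposition}

\begin{proposition}\label{PropRed}
Let $\Vcal\subseteq\A^n\times T$ be as in Theorem \ref{ThmMC}, satisfying \eqref{EqnHyp}. For each $\delta$ there is $p_0$ with the following property. If $Y\subseteq\A^n_\Q$ is a geometrically integral subvariety of positive dimension and degree at most $\delta$ with $\pg(Y)=0$, then
$$
\dim (Y_p\cap \Vcal_t)<\dim Y\quad\mbox{for all primes }p>p_0\mbox{ and all }t\in T(\Fbar_p).
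$$
\end{proposition}

Proposition \ref{PropRed} does not depend on (V).

\begin{proof}[Proof of Theorem \ref{ThmMC}]
Suppose that $|B|>m$. Shortening a side by one unit at most halves the cardinality of a box, so by doing this repeatedly we reach a box $B'$ with $m/2<|B'|\le m$. As $B$ is covered by at most $2^n|B|/|B'|$ translates of $B'$, it is enough to prove the bound $O(M^\epsilon)$ when $|B|\le m$. Next, replace $T$ by $T\times\A^n$ and $\Vcal$ by the family of all translates of its fibres. This preserves \eqref{EqnHyp} and allows us to assume $B\subseteq[1,M]^n$.

Let $A\subseteq B$ be the set to be counted. We prove by induction on $e$ that, for all $\delta\ge 1$ and $\epsilon>0$,
\begin{equation}\label{EqnInd}
\#(A\cap Y)\ll_{\Vcal,\delta,\epsilon} M^\epsilon
\end{equation}
for every subvariety $Y\subseteq\A^n_\Q$ of dimension at most $e$ and degree at most $\delta$. The theorem is the case $Y=\A^n$, and the case $e=0$ is clear.

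Let $\dim Y=e\ge 1$. It suffices to cover $A\cap Y$ by $O(M^{\epsilon/2})$ cuts of $Y$ of degree $O(1)$. Indeed, each cut has $O(1)$ components, of dimension less than $e$ and degree $O(1)$, and the inductive hypothesis with $\epsilon/2$ applies to them. There are three cases.

Suppose that $Y$ is not geometrically integral. Its geometric components are conjugate, so each of them contains $Y(\Q)$. Choose a polynomial over $\overline{\Q}$ of degree at most $\delta$ that vanishes on one component but not on another. Write it as $\sum_i\omega_iF_i$, with the $\omega_i\in\overline{\Q}$ linearly independent over $\Q$ and the $F_i$ defined over $\Q$. All the $F_i$ vanish on $Y(\Q)$ and one of them does not vanish on $Y$. So one cut is enough.

If $Y$ is geometrically integral and $\pg(Y)>0$, we apply Proposition \ref{PropForms}.

Finally, suppose that $Y$ is geometrically integral and $\pg(Y)=0$. Take $p_0$ from Proposition \ref{PropRed} and let $m'$ be the product of the primes $p\mid m$ with $p>p_0$. Since $m$ is squarefree, $m'\gg m$. Choose a coordinate projection $\rho:\A^n\to\A^e$ whose restriction to $Y$ is dominant. For $p\mid m'$, no component of $Y_p$ is contained in $\Vcal_{t_p}$, which is defined by equations of degree $O(1)$. Hence $Y_p\cap \Vcal_{t_p}$ lies in a union of $O(1)$ varieties of dimension less than $e$ and degree $O(1)$. So there is a non-zero polynomial $g_p$ over $\Fbar_p$ of degree $O(1)$ vanishing on $\rho(Y_p\cap\Vcal_{t_p})$.

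All these $g_p$ vanish on $\rho(A\cap Y)$, and $|\rho(B)|\le m\ll m'$. By Proposition \ref{PropLift}, the set $\rho(A\cap Y)$ is covered by $O(M^{\epsilon/2})$ cuts of $\A^e$ of degree $O(1)$. They pull back to cuts of $Y$ because $\rho|_Y$ is dominant. This proves \eqref{EqnInd}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A GCD bound and the construction of cuts}\label{SecGCD}

\subsection{The bound}\label{SecBound}
Let $W$ be a smooth projective variety over $\Q$ with a simple normal crossings divisor $D$. Let $X\subseteq W-D$ be a dense open set and let $\Sigma\subseteq X$ be a closed subset, possibly singular, of codimension at least $c\ge 2$. Fix a separated model $\Xcal$ of $X$ of finite type over some $\Z[1/N]$, and a closed subset $\widetilde{\Sigma}\subseteq\Xcal$ with generic fibre $\Sigma$. For $x\in (X-\Sigma)(\Q)$, let $G(x)$ be the product of the primes $p\nmid N$ such that $x$ extends to a $\Z_{(p)}$-point of $\Xcal$ that meets $\widetilde\Sigma$.

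\begin{theorem}[GCD bound]\label{ThmGCD}
Assume {\rm (V)}. Let $\Lcal$ be a line sheaf with $H^0(W,\Ocal(K_W+D)\otimes\Lcal)\ne 0$, let $\Acal$ be a big line sheaf, let $\Phi\subseteq X(\Q)$ be $D$-integral, and let $\epsilon>0$. There is a proper closed subset $Z\subseteq W$ containing $\Sigma$ such that
$$
(c-1)\log G(x)\le h(\Lcal,x)+\epsilon\cdot h(\Acal,x)+O(1)\quad\mbox{for }x\in\Phi-Z.
$$
\end{theorem}

\begin{proof}
Choose a birational morphism $\pi:W'\to W$, with $W'$ smooth and projective, such that $D'=(\pi^*D)_{\rm red}$ has simple normal crossings and $\pi^{-1}(\Sigma)$ has pure codimension $1$ in $\pi^{-1}(X)$. Let $E$ be the closure of $\pi^{-1}(\Sigma)$, as a reduced divisor. It has no component in common with $D'$.

A non-zero section of $\Ocal(K_W+D)\otimes\Lcal$ pulls back to a non-zero section $s$ of $\Ocal(K_{W'}+D')\otimes\pi^*\Lcal$. Let $F$ be a component of $E$, with local equation $u$. Near a general point of $\pi(F)$ there are local coordinates on $W$ of which at least $c$ vanish on $\pi(F)$. Their pull-backs are divisible by $u$, so the Jacobian of $\pi$ is divisible by $u^{c-1}$. Therefore ${\rm div}(s)\ge (c-1)E$.

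Outside a proper closed set, each $x\in\Phi$ has a unique lift $x'\in W'(\Q)$, and $s(x')\neq 0$. These lifts are $D'$-integral because $D'\le\pi^*D$. Discarding also the exceptional set of (V) on $W'$, we find
$$
\begin{aligned}
(c-1)h(E,x')&\le h(K_{W'},x')+m_\infty(D',x')+h(\Lcal,x)+O(1)\\
&\le h(\Lcal,x)+\epsilon\cdot h(\Acal,x)+O(1).
\end{aligned}
$$

It remains to check that $h(E,x')\ge \log G(x)-O(1)$. We may enlarge $N$, as this changes $\log G(x)$ by $O(1)$. So we can assume that $W'$ has a projective model over $\Z[1/N]$ on which $E$ extends to an effective Cartier divisor $\Ecal$, that $\pi$ extends to a proper morphism $\Xcal'\to\Xcal$ from an open subset of this model, and that the preimage of $\widetilde\Sigma$ is contained in $\Ecal$. If $p\mid G(x)$, then by properness $x'$ extends to a $\Z_{(p)}$-point of $\Xcal'$ meeting $\Ecal$. Thus $p$ contributes at least $\log p$ to the height computed on this model. The other places contribute at least $-O(1)$ in total.
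\end{proof}

We will apply this to $k$-tuples of points, and return to single points by the next lemma.

\begin{lemma}\label{LemmaGrid}
Let $Y\subseteq \A^n_\Q$ be a subvariety and let $A\subseteq Y(\Q)$. Suppose that a polynomial over $\Q$ of degree at most $r$ on $(\A^n)^k$ vanishes on $A^k$ but not identically on $Y^k$. Then $A$ lies in one cut of $Y$ of degree at most $r$.
\end{lemma}

\begin{proof}
Let $P$ be the space of functions on $Y$ given by polynomials over $\Q$ of degree at most $r$. If there is no such cut, the evaluation map $P\to\Q^A$ is injective. Then so is $P^{\otimes k}\to \Q^{A^k}$, contrary to the hypothesis.
\end{proof}

\subsection{From congruences to equations}

\begin{proof}[Proof of Proposition \ref{PropLift}]
Put $s=\binom{e+d}{e}$ and $\eta=\epsilon/e$. Choose $k>s$ and $\epsilon'>0$ such that
$$
(1+\epsilon')k\le (1+\eta)(k-s).
$$
To a tuple $x=(x_1,\dots,x_k)\in(\A^e)^k$ attach the $k\times s$ matrix whose $i$-th row lists the monomials of degree at most $d$ in the coordinates $x_{ij}$ of $x_i$. Let $\widetilde\Sigma\subseteq\A^{ek}_\Z$ be defined by its $s\times s$ minors. Over an algebraically closed field, this is the set of tuples consisting of zeros of a single non-zero polynomial of degree at most $d$. So the generic fibre $\Sigma$ has dimension at most $s-1+k(e-1)$, and codimension at least $k-s+1$.

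Let $W=(\Pro^1)^{ek}$, let $X=\A^{ek}$, and let $D=W-X$. Then $K_W+2D\sim 0$, and $\Z^{ek}$ is $D$-integral. Theorem \ref{ThmGCD} with $\Lcal=\Acal=\Ocal(D)$ gives a non-zero polynomial $Q$ over $\Q$, depending only on $e,d,\epsilon$, such that
\begin{equation}\label{EqnDet}
(k-s)\log G(x)\le (1+\epsilon')\sum_{i,j}\log\max\{1,|x_{ij}|\}+O(1)
\end{equation}
for all $x\in\Z^{ek}$ with $Q(x)\ne 0$.

Let $A\subseteq B$ be the set to be covered. After a translation, every interval defining $B$ starts at $1$. If $x\in A^k$ and $Q(x)\neq 0$, then $m\mid G(x)$ and the sum in \eqref{EqnDet} is at most $k\log|B|$. Hence $m<C|B|^{1+\eta}$ for a constant $C=C(e,d,\epsilon)$. By Lemma \ref{LemmaGrid} we conclude that
\begin{equation}\label{EqnOneCut}
\mbox{if }C|B|^{1+\eta}\le m,\mbox{ then }A\mbox{ lies in one cut of degree at most }\deg Q.
\end{equation}

For a general box put $J=\lceil C|B|^{1+\eta}/m\rceil$, so that $J\ll M^\epsilon(1+|B|/m)$. Let $L$ be the first side of $B$. If $L\le J$, then $B$ is covered by $J$ hyperplanes. Otherwise, split the first interval into at most $2J$ intervals of cardinality at most $L/J$. Each resulting box $B'$ satisfies $C|B'|^{1+\eta}\le C|B|^{1+\eta}/J\le m$, and \eqref{EqnOneCut} applies to it.
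\end{proof}

\subsection{Families of bounded degree}\label{SecFam}
Fix $n$ and $\delta$. The geometrically integral subvarieties of $\Pro^n_\Q$ of degree at most $\delta$ have only finitely many Hilbert polynomials \cite{Grothendieck}. Let $\Hcal$ be the disjoint union of the corresponding Hilbert schemes, which is projective over $\Z$. For a point $b$ of $\Hcal$, let $Y_b$ be the intersection with $\A^n$ of the subscheme that it represents. A geometrically integral subvariety $Y\subseteq\A^n_\Q$ of degree at most $\delta$ equals $Y_b$, where $b\in\Hcal(\Q)$ is the point given by its closure. We call $b$ the Hilbert point of $Y$.

For a fixed large $r_0$, taking the degree $r_0$ part of the homogeneous ideal embeds each of these Hilbert schemes in a Grassmannian. We write $h(b)\ge 0$ for the Pl\"ucker height. It is a height for an ample divisor on $\Hcal_\Q$.

Let $S\subseteq\Hcal_\Q$ be a subvariety in which Hilbert points of such varieties $Y$ are dense. Having a dense set of rational points, $S$ is geometrically integral. By resolving the generic fibre and spreading out, we obtain a smooth affine dense open set $U\subseteq S$ with the following properties.
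\begin{itemize}
\item[(a)] The family $Y_U\subseteq\A^n\times U$ of the $Y_b$ is flat over $U$, with geometrically integral fibres.
\item[(b)] There is a projective birational morphism $R\to Y_U$, with $R$ smooth over $U$, that resolves the singularities of every fibre. Moreover, $R$ is the complement of a relative simple normal crossings divisor in a smooth projective $U$-scheme.
\item[(c)] The number $\pg(Y_b)$ is the same for all points $b$ of $U$, including the generic one.
\end{itemize}
Here (c) follows from (b) and semicontinuity, after shrinking $U$.

We will also use the Kawamata--Viehweg theorem \cite[Section 9.1.C]{Lazarsfeld}. It states that if $W$ is smooth and projective in characteristic $0$, and $L$ is a nef and big $\Q$-divisor whose fractional part has simple normal crossings support, then
\begin{equation}\label{EqnKV}
H^i(W,\Ocal(K_W+\lceil L\rceil))=0\quad\mbox{for }i>0.
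\end{equation}

\subsection{Varieties with a logarithmic form}

\begin{proof}[Proof of Proposition \ref{PropForms}]
We use Noetherian induction on $\Hcal_\Q$. Thus, let $S\subseteq \Hcal_\Q$ be a subvariety in which the Hilbert points of the varieties in the statement are dense. It is enough to obtain uniform bounds for those $Y=Y_b$ with $b$ in some dense open subset of $S$. Take $U$ and $R$ as in Section \ref{SecFam}. By (c), the generic fibre has positive logarithmic genus.

Let $A$ be the set of integer points of $Y$ in $[1,M]^n$. We may assume that $M$ is large, since any one point lies in a cut of degree $1$. We may also assume that $A$ lies in no cut of degree at most $r_0$. Then a polynomial of degree at most $r_0$ vanishes on $Y$ if and only if it vanishes on $A$. So the subspace defining $b$ is the kernel of an integer matrix with $O(1)$ columns and entries at most $M^{r_0}$. Taking minors of a maximal set of independent rows gives
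\begin{equation}\label{EqnHt}
h(b)\le c_0\log M,\qquad c_0=c_0(n,\delta).
\end{equation}

Fix an affine model $\Ucal$ of $U$ and a model $\Rcal$ of $R$ over some $\Z[1/N]$, with $\Rcal$ proper over $\A^n\times\Ucal$. There is $a\ge 1$ such that $\#\Rcal(\F_q)\ll q^a$ for all primes $q$. Put
$$
\eta=\epsilon/a,\qquad c_1=(\dim S+2)c_0+1,
$$
and fix $k\ge 3$ with $(k-2)\eta>c_1$.

\emph{Step 1: a form on the fibre power.} Let $X$ be the $k$-th fibre power of $R$ over $U$. It is a smooth variety. Choose a smooth projective compactification $W$ with simple normal crossings boundary, on which the natural maps extend to morphisms $f:W\to S$ and $\pi_1,\dots,\pi_k:W\to\Pro^n$. Let $H$ be the sum of the pull-backs by the $\pi_i$ of the hyperplane at infinity. Then $D=H_{\rm red}$ has simple normal crossings and is disjoint from $X$. Let $\Theta$ be an ample divisor on $S$ in the Pl\"ucker class. We claim that
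\begin{equation}\label{EqnTwist}
H^0(W,\Ocal(K_W+D+jf^*\Theta))\ne 0\quad\mbox{for some }1\le j\le\dim S+1.
\end{equation}
What matters is that the bound for $j$ does not depend on $k$.

The morphism $W\to(\Pro^n)^k\times S$ is birational onto its image, so $\tau H+jf^*\Theta$ is nef and big for all rational $\tau>0$ and all $j\ge 1$. For small $\tau$ its round-up is $D+jf^*\Theta$. By \eqref{EqnKV}, for all $j\ge 1$ the dimension of the space in \eqref{EqnTwist} equals
$$
P(j)=\chi(W,\Ocal(K_W+D+jf^*\Theta)).
$$
By the Leray spectral sequence and the projection formula, $P$ is a polynomial of degree at most $\dim S$.

Let $\xi$ be the generic point of $S$. The variety $X_\xi=R_\xi^k$ is proper over $(\A^n)^k_\xi$, so it is closed as well as dense in $W_\xi-D_\xi$. Thus the two coincide. The exterior product of $k$ copies of a non-zero logarithmic top form on $R_\xi$ is then a non-zero section of $\Ocal(K_{W_\xi}+D_\xi)$. Hence $f_*\Ocal(K_W+D)\neq 0$, and $P(j)>0$ for large $j$. So $P$ is not the zero polynomial, and it cannot vanish at all of $1,\dots,\dim S+1$. This proves \eqref{EqnTwist}.

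\emph{Step 2: congruent points.} Let $\Xcal$ be the $k$-th fibre power of $\Rcal$ over $\Ucal$, and let $\widetilde\Sigma$ be its small diagonal. The generic fibre $\Sigma$ has codimension $(k-1)\dim Y\ge k-1$ in $X$. The set $\Phi$ of $x\in X(\Q)$ with all $\pi_i(x)\in\Z^n$ is $H$-integral, and therefore $D$-integral. Apply Theorem \ref{ThmGCD} with $\Lcal=\Ocal(jf^*\Theta)$, with $\Acal=\Ocal(H+f^*\Theta)$, and with $1/k$ in place of $\epsilon$. We get a proper closed subset $Z\subseteq W$, independent of $b$ and $M$, with the following property. If $x\in\Phi-Z$ lies over a point $b$ satisfying \eqref{EqnHt} and all $\pi_i(x)$ lie in $[1,M]^n$, then
$$
(k-2)\log G(x)\le (\dim S+1)h(b)+\frac{k\log M+h(b)}{k}+O(1)\le c_1\log M+O(1).
$$
By the choice of $k$, for large $M$ this gives
\begin{equation}\label{EqnSmallG}
G(x)<M^\eta.
\end{equation}

Let $Y^*\subseteq Y_U$ be a dense open set over which $R\to Y_U$ is an isomorphism. By (a), the $k$-th fibre power of $Y_U$ over $U$ is an affine variety. Choose a non-zero regular function $Q$ on it that vanishes on the image of $Z\cap X$ and on all tuples with an entry outside $Y^*$. This function is given by a polynomial on $(\A^n)^k$ of some degree $r$, with coefficients in $\Ocal(U)$. For $b$ in a dense open subset of $U$, the specialization $Q_b$ does not vanish identically on $Y_b^k$. From now on we only consider such $b$.

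\emph{Step 3: the cuts.} By \eqref{EqnHt}, the affine coordinates of $b$ in $\Ucal$ have denominators of size $M^{O(1)}$, and these have only $O(1)$ prime factors $q\ge M^\eta$. As $M$ is large, there is a prime $q\in[M^\eta,2M^\eta]$ with $q\nmid N$ such that $b$ extends to a $\Z_{(q)}$-point of $\Ucal$. Each point of $A\cap Y^*$ lifts to a rational point of $R$, which extends to a $\Z_{(q)}$-point of $\Rcal$ by properness. Partition $A\cap Y^*$ according to the reduction in $\Rcal(\F_q)$, and take $A-Y^*$ as one further class. There are $O(q^a)=O(M^\epsilon)$ classes.

We claim that $Q_b$ vanishes on the $k$-th power of each class. For the last class this holds by the choice of $Q$. A $k$-tuple from any other class lifts to a point $x\in\Phi$ whose reduction modulo $q$ lies on the diagonal. If $x\notin Z$, then $q\mid G(x)$, contradicting \eqref{EqnSmallG}. So $x\in Z$, and the claim follows. By Lemma \ref{LemmaGrid}, each class lies in one cut of $Y$ of degree at most $r$.
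\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Specialization of the logarithmic genus}\label{SecRed}

Nothing in this section uses (V).

\subsection{Families over a complex curve}
In the following lemma the special fibre may be reducible and non-reduced, and only one of its components is constrained.

\begin{lemma}\label{LemmaSpec}
Let $C$ be a smooth projective complex curve and let $\Ycal\subseteq\Pro^n\times C$ be a closed subscheme, flat over $C$. Assume that its general fibre is a variety of dimension $e\ge 1$ that meets $\A^n$. Suppose that for some $c_0\in C$, the set $\Ycal_{c_0}\cap\A^n$ contains a subvariety $F$ of dimension $e$ with $\pg(F)>0$. Then $\pg(\Ycal_c\cap\A^n)>0$ for general $c\in C$.
\end{lemma}

\begin{proof}
By flatness, $\Ycal$ is a variety of dimension $e+1$. Let $H_\infty\subseteq\Pro^n$ be the hyperplane at infinity and choose $c_1\ne c_0$ in $C$. Take a projective resolution $W\to\Ycal$, and let $H$ be the pull-back to $W$ of the ample divisor $H_\infty\times C+\Pro^n\times\{c_1\}$. We may arrange that $D=H_{\rm red}$ and the reduced fibre over $c_0$ together form a simple normal crossings divisor. Since $H$ is nef and big and $D=\lceil\tau H\rceil$ for small $\tau>0$, formula \eqref{EqnKV} gives
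$$
H^1(W,\Ocal(K_W+D))=0.
$$

Some component $F'$ of the fibre of $W$ over $c_0$ maps onto the closure of $F$. It is smooth of dimension $e$ and it is not a component of $D$. By adjunction and the vanishing above, the residue map
$$
H^0(W,\Ocal(K_W+D+F'))\longrightarrow H^0(F',\Ocal(K_{F'}+D|_{F'}))
$$
is surjective. The morphism $F'-D\to F$ is proper, surjective and generically finite, so the target has dimension $\pg(F'-D)\ge\pg(F)>0$.

Hence $\Ocal(K_W+D+F')$ has a non-zero section. A general fibre $W_c$ is disjoint from $F'$, so this section restricts to a non-zero section of $\Ocal(K_{W_c}+D|_{W_c})$. For general $c$, the divisor $D|_{W_c}$ has simple normal crossings and $W_c-D$ is a resolution of $\Ycal_c\cap\A^n$. This proves the lemma.
\end{proof}

\subsection{Reduction modulo large primes}

\begin{proof}[Proof of Proposition \ref{PropRed}]
Suppose that there is a sequence of counterexamples $(Y_i,p_i,t_i)$ with $p_i\to\infty$, and let $b_i\in\Hcal(\Q)$ be the Hilbert point of $Y_i$. Let $S\subseteq\Hcal_\Q$ be minimal among the closed sets that contain $b_i$ for infinitely many $i$, and discard the other indices. Then $S$ is irreducible and the $b_i$ are dense in it. All the $Y_i$ now have the same dimension $e\ge 1$. Take $U\subseteq S$ as in Section \ref{SecFam}. By (c),
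\begin{equation}\label{EqnZero}
\pg(Y_b)=0\quad\mbox{for all }b\in U(\C).
\end{equation}

Let $\Scal$ be the closure of $S$ in $\Hcal$. The set
$$
\Gamma=\{(b,t)\in \Scal\times_\Z T : \dim (Y_b\cap\Vcal_t)\ge e\}
$$
is constructible. By properness, $b_i$ extends to a $\Z$-point of $\Scal$, which represents the closure of $Y_i$ in $\Pro^n_\Z$. Its reduction modulo $p_i$, together with $t_i$, is a point of $\Gamma$ of characteristic $p_i$. The image of $\Gamma$ in ${\rm Spec}\,\Z$ is thus infinite and constructible, so it contains the generic point. It follows that $\Gamma$ has a complex point $(b',t')$.

Consequently $Y_{b'}\cap\Vcal_{t'}$ contains a subvariety $F$ of dimension $e$, and $\pg(F)>0$ by \eqref{EqnHyp}. Since $S_\C$ is irreducible and projective, there is a morphism to it from a smooth projective curve whose image contains $b'$ and meets $U$. (If $S$ is a point, take a constant morphism.) Applying Lemma \ref{LemmaSpec} to the pull-back of the universal family contradicts \eqref{EqnZero}.
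\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Applications}\label{SecApp}

\subsection{Using units}

\begin{proof}[Proof of Theorems \ref{ThmHyp} and \ref{ThmDec}]
Let $T$ be the open subscheme of an affine space over $\Z$ that parametrizes the tuples $(\ell_1,\dots,\ell_r,\lambda)$, where the $\ell_i$ are polynomials of degree at most $1$ with linear parts of rank $n$, and $\lambda$ is invertible. Let $\Vcal$ be defined by $\ell_1\cdots\ell_r=\lambda$.

Let $Y$ be a subvariety of dimension $e\ge 1$ of a complex fibre. The $\ell_i$ are units on $Y$ and generate its coordinate ring. So $e$ of them, say $\ell_1,\dots,\ell_e$, are algebraically independent on $Y$. Then
$$
\frac{d\ell_1}{\ell_1}\wedge\cdots\wedge\frac{d\ell_e}{\ell_e}
$$
is a non-zero logarithmic top form on any resolution of $Y$. Thus \eqref{EqnHyp} holds. Theorem \ref{ThmMC} with $m=p$ gives Theorem \ref{ThmDec}, and with $r=n$ and $\ell_i=X_i$ it gives Theorem \ref{ThmHyp}.
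\end{proof}

\begin{proof}[Proof of Corollary \ref{CorProd}]
For a box $B$ and $\lambda\in\F_p^\times$, let $\nu(\lambda)$ be the number of $x\in B$ with $x_1\cdots x_n\equiv\lambda\pmod p$. In (i) we take $B=I_1\times\cdots\times I_n$, and the number of classes is at least $|B|/\max_\lambda\nu(\lambda)$. In (ii) we take $B=I^n$, and by orthogonality of characters the left side equals $\sum_\lambda\nu(\lambda)^2\le M^n\max_\lambda\nu(\lambda)$. Both bounds now follow from Theorem \ref{ThmHyp}.
\end{proof}

\subsection{Plane curves}

\begin{proof}[Proof of Theorem \ref{ThmCurves}]
Inside the affine space over $\Z$ of polynomials $g$ in two variables of degree at most $d$, consider the locus defined by the following conditions on geometric points: $g$ is irreducible of degree $d$, and there are no polynomials $\varphi,\psi$ in one variable, of degree at most $d$ and not both constant, with $g(\varphi,\psi)=0$. This locus is constructible by Chevalley's theorem. Let $T$ be a finite disjoint union of locally closed subschemes whose union is this locus, and let $\Vcal$ be defined by $g=0$.

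A complex fibre is an irreducible affine curve. If its normalization has genus $\gamma$ and $s\ge 1$ points at infinity, then its logarithmic genus is $\gamma+s-1$. This vanishes only if the normalization is $\A^1$. In that case the normalization map would be given by polynomials of degree at most $d$, which we have excluded. So \eqref{EqnHyp} holds, and (i) follows from Theorem \ref{ThmMC}.

For (ii), Proposition \ref{PropLift} shows that the points being counted lie on $O(M^{\epsilon/2})$ curves $F=0$, where $F\in\Z[X_1,X_2]$ is primitive, irreducible and of degree $O(1)$. If $F$ does not vanish on $C$ modulo $p$, then $F=0$ contributes $O(1)$ points by B\'ezout's theorem, since $B$ injects into $\F_p^2$. It also contributes $O(1)$ points if $F$ is not absolutely irreducible. In the remaining case $F$ is absolutely irreducible of degree $d'\ge d$. By \cite{BP}, such a curve has $O_{d',\epsilon}(M^{1/d'+\epsilon/2})$ integer points in any square of side $M$. Summing over the curves gives (ii).
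\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
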